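\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bW}{\mathbb W}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{{\partial\Omega}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
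\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ericksen--Leslie flow with arbitrary Frank coefficients]{Nematic liquid crystals without anchoring: arbitrary Frank coefficients and well-posedness beyond the Lopatinskii--Shapiro condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isothermal, incompressible Ericksen--Leslie system with general Leslie stress and the natural boundary condition for the director is considered for all Frank coefficients $k_1,k_2,k_3>0$, $k_4\in\R$. Up to a meagre set, the data in $H^1\times H^2$ which admit a local strong solution are characterized by an explicit bound on the angle between the director and the normal.

For the classical three-constant energy, $k_2+k_4=0$, this bound and the Lopatinskii--Shapiro condition fail wherever the director is tangent to the wall, and hence for every datum in a ball. The system is proved to be locally well-posed nevertheless, for tangentially regular data, if at each such point the wall is concave along the director or the director bends outwards. If both inequalities are strictly reversed at one point, generic data have no solution in the same class. Parodi's relation is not needed.
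\end{abstract}

\maketitle

\section{Introduction}

The theory of Ericksen and Leslie describes a nematic liquid crystal by its velocity $u$ and a unit vector field $d$, the director. Distortions of $d$ are measured by the Oseen--Frank energy
\[
\psi=k_1(\dv d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2+\alpha[\tr(\nabla d)^2-(\dv d)^2],
\]
where $\alpha=k_2+k_4$. The last term, the saddle-splay, has no effect in the whole space or under Dirichlet conditions. It does enter the natural, or \emph{no anchoring}, boundary condition
\begin{equation}\label{bc}
P_d\,(\partial_{\nabla d}\psi)\,\nu=0\quad\text{on }\pO,\qquad P_d=I-d\otimes d.
\end{equation}

The analysis of the flow began with simplified models \cite{LL}. Strong solutions in $\R^3$ were obtained in \cite{WZZ} for general Leslie stress and in \cite{HLX} for anisotropic elasticity. Hieber and Pr\"uss \cite{HP} treated bounded domains with isotropic elasticity. The closest earlier work is that of Hieber, Li and Wilke \cite{HLW}. They prove local strong $L_p$-well-posedness of the full system with \eqref{bc} under the hypothesis
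\begin{equation}\label{F}
0<\alpha\le\min\{k_1,k_2,k_3\},\qquad 9k_3>k_1\ \text{ or }\ 2|k_1-k_3|<\min\{k_2,k_3\}.
\end{equation}
Later work includes nematic electrolytes \cite{DLS}, and a stochastic penalized model with pointwise coercive energy and the condition $\partial_\nu d=0$ \cite{WF}.

Hypothesis \eqref{F} excludes large values of $\alpha$, which are measured in chromonic liquid crystals, see \cite{LS}. It also excludes the familiar splay--twist--bend energy, $\alpha=0$. In this article no condition beyond $k_1,k_2,k_3>0$ is imposed.

Our first result shows that solvability in $H^1\times H^2$ is decided by the tilt of $d_0$ at the wall. Below a critical angle the problem is well-posed. If this angle is reached at some point, generic data have no strong solution. Static surface instabilities of uniform states which depend on $\alpha$ and on the tilt are known in physics \cite{Per,BP}. What is proved here is their exact effect on the nonlinear flow.

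Our second and principal result concerns $\alpha=0$, where the critical angle is $\pi/2$. At points of tangency the energy does not see perturbations which are holomorphic in the plane orthogonal to $d$. Their fate is decided by terms of lower order, and this leads to a sign condition, much as the Rayleigh--Taylor condition does for free surface flows. Under this condition the linearized Ericksen operator gains one derivative instead of two, and we show that this suffices for the quasilinear coupled system. We also show that the condition is sharp.

The use of subelliptic estimates together with a regularization follows Kohn and Nirenberg \cite{KN}. The commutator identity in Proposition \ref{sub} is the one familiar from the $\bar\partial$-Neumann problem. Tangential regularity is obtained by Angenent's parameter trick \cite{An}. Both non-existence proofs combine an energy inequality for tangential derivatives with Baire's theorem.

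Section 2 contains the model and the results. Section 3 rewrites the Ericksen operator, and Section 4 collects inequalities. Section 5 establishes coercive and subelliptic estimates. Section 6 deals with maximal regularity and with the differentiated system. The main results are proved in Section 7.

Throughout, $\Omega\subset\R^3$ is a bounded smooth domain, $y=\operatorname{dist}(x,\pO)$, and $\nu$ is a smooth field with $|\nu|\le1$ which equals $-\nabla y$ near $\pO$. The norm and inner product of $L_2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_\partial$ is the norm of $L_2(\pO)$. We write $(\nabla d)_{ij}=\partial_jd_i$ and sum over repeated indices. Fix finitely many vector fields $Z_i$ which generate the $C^\infty(\overline\Omega)$-module of smooth fields tangent to $\pO$. With $Z^I$ denoting a product of $|I|$ of them, put
\[
\|f\|_{k,j}=\sum_{|I|\le j}\|Z^If\|_{H^k(\Omega)},\qquad |f|_j=\|f\|_{0,j}.
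\]
Other generators give equivalent norms. Finally, $L_2H^1$ stands for $L_2(0,T;H^1(\Omega))$, and so on, where always $T\le1$.

\section{The Ericksen--Leslie model and main results}

We normalize the density to one and set $\cD_t=\partial_t+u\cdot\nabla$. Let $D$ and $V$ be the symmetric and skew parts of $\nabla u$. The system of \cite{HLW} for $z=(u,d)$ is
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\cD_tu+\nabla\pi=\dv(2\mu_sD+S_E+S_L),\quad \dv u=0,\quad |d|=1&&\text{in }\Omega,\\
&\gamma\cD_td-\mu_VVd-\mu_DP_dDd=P_d(\dv\partial_{\nabla d}\psi-\partial_d\psi)&&\text{in }\Omega,\\
&u=0,\quad P_d(\partial_{\nabla d}\psi)\nu=0&&\text{on }\pO,
\end{aligned}\right.
\end{equation}
with $z(0)=z_0$. Here $(S_E)_{ij}=-\partial_id\cdot\partial\psi/\partial(\partial_jd)$ is the Ericksen stress. With $\mathsf n=\mu_VVd+\mu_DP_dDd-\gamma\cD_td$, the Leslie stress is
\begin{align*}
S_L={}&\tfrac{\mu_D+\mu_V+2\mu_P}{2\gamma}\,\mathsf n\otimes d+\tfrac{\mu_D-\mu_V+2\mu_P}{2\gamma}\,d\otimes\mathsf n\\
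&+\tfrac{\gamma\mu_L+\mu_P^2}{2\gamma}(P_dDd\otimes d+d\otimes P_dDd)+\mu_0(Dd\cdot d)\,d\otimes d.
\end{align*}
As in \cite[Section 3]{HLW}, $k_2$ is the twist and $k_3$ the bend constant. Our standing assumptions are:
\begin{itemize}
\item[(P)] $\gamma$ and the $\mu_j$ are smooth functions of $d$, with $\mu_s,\gamma>0$ and $\mu_0,\mu_L\ge0$;
\item[(K)] $k_1,k_2,k_3>0$ and $\alpha\in\R$.
\end{itemize}
Let $\bW=H^1L_2\cap L_2H^2$ and $\bY=L_2H^1\cap L_4L_2$. A \emph{strong solution} is a solution in
\[
\bE(T)=\{(u,d):u,d,\nabla d\in\bW,\ \partial_td\in\bY\}\subset C([0,T];H^1\times H^2).
\]
We include the last norm in that of $\bE(T)$. The phase space is the complete metric space
\[
\cM=\{(u,d)\in H_0^1\times H^2:\ \dv u=0,\ |d|=1,\ \eqref{bc}\text{ holds}\}.
\]
For $s\in[-1,1]$ let $\tau(s)=k_3s^2/(1-s^2)\in[0,\infty]$. Define
\[
\cI(\tau)=\Big(-\frac{\tau}{R+1},\ \frac{\tau}{R-1}\Big),\qquad R=\Big(1+\frac\tau{k_1}\Big)^{1/4}\Big(1+\frac\tau{k_2}\Big)^{1/4},
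\]
with the limiting values $\cI(0)=(0,4k_1k_2/(k_1+k_2))$ and $\cI(\infty)=\R$. Since $R$ is concave and $R(0)=1$, these intervals increase with $\tau$. The set
\[
\cM_+=\{(u,d)\in\cM:\ \alpha\in\cI(\tau(d\cdot\nu))\text{ everywhere on }\pO\}
\]
is open in $\cM$.

\begin{theorem}\label{T1}
Assume (P) and (K).
\begin{itemize}
\item[a)] Every $z_*\in\cM_+$ has a neighbourhood in $\cM$ and a time $T>0$ such that \eqref{EL} has a unique solution $z\in\bE(T)$ for each $z_0$ in this neighbourhood. The map $z_0\mapsto z$ is Lipschitz continuous.
\item[b)] The data in $\cM\setminus\cM_+$ which have a strong solution for some $T>0$ form a meagre subset of $\cM$.
\end{itemize}
\end{theorem}

Now let $\alpha=0$. Then $(u,d)\in\cM_+$ if and only if $\Gamma=\{x\in\pO:d\cdot\nu=0\}$ is empty. On $\Gamma$ we consider the normal curvature of the wall along $d$ and the inward bend of $d$,
\[
\kappa=d\cdot(d\cdot\nabla)\nu,\qquad b=-\nu\cdot(d\cdot\nabla)d.
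\]
Both depend only on $d|_\pO$. We call $d$, or $(u,d)$,
\begin{align*}
\text{\emph{stable}}\quad&\text{if }\min\{\kappa,b\}<0\text{ at every point of }\Gamma,\\
\text{\emph{unstable}}\quad&\text{if }\min\{\kappa,b\}>0\text{ at some point of }\Gamma.
\end{align*}
Fix an integer $m\ge8$, let $\sD_0=(\dv,\curl)$, and set
\[
\langle z\rangle=|u|_m+|d|_m+|\sD_0d|_m+\|d\|_{H^m(\pO)}.
\]
Let $\cM^m$ be the closure of $\cM\cap C^\infty(\overline\Omega)$ in the norm $\|u\|_{1,m-2}+\|d\|_{2,m-2}+\langle z\rangle$. It contains $\cM\cap(H^m\times H^{m+1})$ by Lemma \ref{corr}, so no higher compatibility conditions are involved. The stable data are open in $\cM^m$. Write $\|z\|_{\bE_j}=\sum_{|I|\le j}\|Z^Iz\|_{\bE}$, and define $\bY_j$ likewise. The solution space $\bG(T)$ is given by the norm $\|z\|_{\bE_{m-2}}+\cN(T)$, where
\[
\cN(T)=\operatorname*{ess\,sup}_{t<T}\langle z(t)\rangle+\big\||\nabla u|_m+|\nabla d|_m+|\partial_td|_m\big\|_{L_2(0,T)}.
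\]

\begin{theorem}\label{T2}
Assume (P), (K) and $k_2+k_4=0$.
\begin{itemize}
\item[a)] Every stable $z_*\in\cM^m$ has a neighbourhood in $\cM^m$ and a time $T>0$ such that \eqref{EL} has a unique solution $z\in\bG(T)$ for each $z_0$ in this neighbourhood. The map $z_0\mapsto z$ is bounded into $\bG(T)$ and continuous into $\bE(T)$.
\item[b)] No smooth unstable datum has a neighbourhood in $\cM^m$ on which solutions exist and are bounded in some $\bG(T)$. In the interior of the set of unstable data, those which have a solution in some $\bG(T)$ form a meagre set.
\item[c)] If the principal curvatures of $\pO$ are positive, then up to a meagre subset of $\cM^m$ a solution in some $\bG(T)$ exists if and only if $b<0$ on $\Gamma$.
\end{itemize}
\end{theorem}

\begin{remarks}
a) One has $\cM_+=\cM$ exactly when $\alpha\in\cI(0)$, which covers \eqref{F}. On a spherical shell, $\cM_+$ is non-empty for every $\alpha$. On a ball it is empty for $\alpha\notin\cI(0)$, because $d|_\pO$ has degree zero and is therefore tangent somewhere. Thus, in a ball, every solution given by Theorem \ref{T2} violates the Lopatinskii--Shapiro condition at all times.

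b) On $\Gamma$ we have $(d\cdot\nabla)(d\cdot\nu)=\kappa-b$. Hence instability at a point with $\kappa\ne b$ persists under perturbation. In the unit ball, take boundary values proportional to $(\delta x_1x_3,\delta x_2x_3,1)$ with $0<|\delta|<1$. Then $\Gamma$ is the equator, $\kappa=1$ and $b=-\delta$. So for $\alpha=0$ every neighbourhood of a uniform state at rest contains an open set of well-posedness and an open set of generic non-existence.

c) The data and solutions of \cite{HLW} belong to $\cM$ and $\bE(T)$. That paper allows $C^3$ domains and viscosities depending on $\nabla d$, and it gives $L_p$-regularity. We do not pursue these features. We also leave open the borderline case $\min\{\kappa,b\}=0$, and the analogue of Theorem \ref{T2} at the upper end of $\cI(0)$.
\end{remarks}

\section{The Ericksen operator and the structure of the system}

Below, $c(x)$ and $c(x,d)$ denote smooth tensor-valued functions which may change from term to term. They are bounded with their derivatives, uniformly in the parameter $\eps\in[0,1]$ introduced next.

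\subsection{An unconstrained formulation}
Let $|e|=1$ and $w\in\R^3$, and let the matrix $B$ have symmetric and skew parts $D$ and $V$. Put
\[
N_e[B,w]=\gamma w-\mu_VVe-\mu_DP_eDe,\qquad \Sigma_e[B,w]=2\mu_sD+S_L,
\]
where $S_L$ is formed with $d=e$ and $\mathsf n=-P_eN_e[B,w]$. Both maps are linear in $(B,w)$, and $\Sigma_e:B+N_e\cdot w$ equals
\[
2\mu_s|D|^2+\gamma^{-1}|\mathsf n+\mu_PP_eDe|^2+\mu_L|P_eDe|^2+\mu_0(De\cdot e)^2+\gamma(w\cdot e)^2.
\]
By Korn's inequality, for all unit fields $d$ and all $v\in H_0^1$, $w\in L_2$,
\begin{equation}\label{diss}
(\Sigma_d[\nabla v,w],\nabla v)+(N_d[\nabla v,w],w)\ge c\,(\|\nabla v\|^2+\|w\|^2).
\end{equation}

For $d\ne0$ let $\hat d=d/|d|$, and define the symmetric tensor $\bA_\eps$ by
\[
\Psi=\psi(\hat d,\nabla\hat d)+\tfrac12|\nabla|d||^2+\tfrac\eps2\textstyle\sum_i|Z_i\hat d|^2=\tfrac12\bA_\eps(x,d)\nabla d:\nabla d.
\]
Set $F=\bA_\eps\nabla d$, $q=F\nu$, $N=N_{\hat d}[\nabla u,\cD_td]$ and $\Sigma=\Sigma_{\hat d}[\nabla u,\cD_td]$. We consider
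\begin{equation}\tag{P$_\eps$}\label{P}
\left\{\begin{aligned}
&\partial_tu+\nabla\pi-\dv\Sigma=\ell:=-u\cdot\nabla u-(\nabla d)^\sT N,\quad\dv u=0&&\text{in }\Omega,\\
&N-\dv F+\partial_d\Psi=h&&\text{in }\Omega,\\
&u=0,\quad q=0&&\text{on }\pO,
\end{aligned}\right.
\end{equation}
where $h=0$ unless stated otherwise. The boundary condition does not depend on $\eps$, since the $Z_i$ are tangential.

Let $z\in\bE$ solve \eqref{P} with $h=0$ and $|d_0|=1$. Testing with scalar multiples of $\hat d$ gives $\gamma\cD_t|d|=\Delta|d|$ and $\partial_\nu|d|=0$. Multiplication by $\gamma^{-1}\Delta|d|$ and Gronwall's lemma yield $|d|=1$. Moreover,
$\dv S_E=-\nabla\psi-(\nabla d)^\sT(\dv\partial_{\nabla d}\psi-\partial_d\psi)$.
Hence (P$_0$) is equivalent to \eqref{EL}, with a modified pressure.

With $k=N+\partial_d\Psi$, the director equation and its boundary condition read $(F,\nabla\phi)+(k,\phi)=0$ for $\phi\in H^1$. Replacing $\phi$ by $Z_i\phi$ repeatedly and integrating by parts, we get
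\begin{equation}\label{diff}
\Big(Z^IF+\sum_{|J|<|I|}c(x)Z^JF,\nabla\phi\Big)+\Big(Z^Ik+\sum_{|J|<|I|}c(x)Z^Jk,\phi\Big)=0.
\end{equation}
The fields $\partial_j-\nu_j\partial_\nu$ are tangential and $\dv F=k$. Therefore
\begin{equation}\label{dq}
\nabla q=c(x)k+c(x)F+c_i(x)Z_iF.
\end{equation}

\subsection{The three-constant energy}
Let $\alpha=0$ and $|d|=1$. Write
\[
\sD=\sD_\eps=(\dv,\curl,(\sqrt\eps Z_i)_i)=\sigma_j(x)\partial_j.
\]
Let $\sB(d)$ be block diagonal with blocks $\sqrt{2k_1}$, $\sqrt{2k_2}\,d\otimes d+\sqrt{2k_3}P_d$ and $I$. Define
\[
\cG\phi=G_j(x,d)\partial_j\phi=\big(\sB\sigma_jP_d\partial_j\phi,\ (\nabla\phi)^\sT d\big),\qquad G=\cG d=(\sB\sD d,0).
\]
Then $\bA_\eps\nabla\phi:\nabla\phi=|\cG\phi|^2$ and $|\sD\phi|\le C|\cG\phi|$, and the columns of $F$ are $G_j^\sT G$.

The variation of $\Psi$ in the direction $\phi$ is that of $\frac12|\sB\sD d|^2$ in the direction $P_d\phi$. Since $\partial_j(P_d\phi)=P_d\partial_j\phi-(\partial_jd\cdot\phi)d-(d\cdot\phi)\partial_jd$, it follows that
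\begin{equation}\label{k}
k=N-(X\cdot\nabla)d+c(d)[G,G],\qquad X_j=\sB^2\sD d\cdot\sigma_jd.
\end{equation}
Explicitly, $X=2k_1(\dv d)d-2k_3(d\cdot\nabla)d$. Thus
\begin{equation}\label{theta}
\vartheta_d:=X\cdot\nu|_\pO\quad\text{satisfies}\quad\vartheta_d=2k_3b\ \text{ on }\Gamma.
\end{equation}
Put $G_\nu=\nu_jG_j$. As $\sD_0$ is elliptic, $G_\nu^\sT G_\nu+1-|\nu|^2$ is uniformly positive definite. Solving for $\partial_\nu\phi$, and arguing in the same way with $\sD_0$, we find
\begin{equation}\label{normal}
\nabla\phi=c(x,d)G_\nu^\sT\cG\phi+c_i(x,d)Z_i\phi=c(x)\sD_0\phi+c_i(x)Z_i\phi.
\end{equation}
In particular,
\begin{equation}\label{split}
\nabla d=c(x,d)q+c_i(x,d)Z_id.
\end{equation}
Hence $\vartheta_d=c_i(x,d)Z_id$ whenever \eqref{bc} holds.

\subsection{The boundary condition}
Let $\alpha$ be arbitrary again and $|d|=1$. The saddle-splay term vanishes on matrices of rank one. So on $\pO$ the matrix $A_\nu(d):\eta\mapsto(\bA_0(d)(\eta\otimes\nu))\nu$ is positive definite. It leaves $d^\perp$ invariant, and $q(d)\perp d$.

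\begin{lemma}\label{corr}
Let $\tilde d\in H^2$ be a unit field. Let $\chi\in H^2\cap H_0^1$ satisfy $\|\chi\|_\infty<1$ and $\partial_\nu\chi=-A_\nu(\tilde d)^{-1}q(\tilde d)$ on $\pO$. Then $d=(\tilde d+\chi)/|\tilde d+\chi|$ satisfies \eqref{bc}. Smooth elements are dense in $\cM\cap(H^j\times H^{j+1})$ for every $j\ge1$.
\end{lemma}

\begin{proof}
On $\pO$ we have $d=\tilde d$ and $\nabla d=\nabla\tilde d+\partial_\nu\chi\otimes\nu$, so $q(d)=0$. For the density, approximate the director by smooth fields, normalize, and obtain a small $\chi$ from a right inverse of the trace map. Smooth solenoidal fields vanishing on $\pO$ are dense in the velocity space.
\end{proof}

\section{Function spaces and inequalities}

Regard functions near $\pO$ as functions of $y$ with values in Sobolev spaces on $\pO$. Agmon's inequality in $y$ and the embedding $H^2(\pO)\subset L_\infty$ give
\begin{equation}\label{prod}
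\begin{gathered}
\|f\|_\infty^2\le C\|f\|_{1,2}|f|_2,\qquad \|fg\|^2\le C\|f\|\,\|f\|_{H^1}|g|_2^2,\\
\|f\|_{H^{j+1/2}(\pO)}^2\le C\|f\|_{1,j}|f|_{j+1}.
\end{gathered}
\end{equation}
For $j\ge3$ it follows that $|fg|_j\le C\|f\|_{1,j}|g|_j$, and that $\|\cdot\|_{1,j}$ and $\|\cdot\|_{2,j}$ are algebra norms. Integration by parts gives
\begin{equation}\label{int}
|f|_j^2\le C|f|_{j-1}|f|_{j+1},\qquad |f|_j\le C\Big(\|f\|+\sum_{|I|=j}\|Z^If\|\Big).
\end{equation}
We also note that $[Z^I,\nabla]=\sum_{|J|<|I|}c(x)Z^J\nabla$.

\begin{lemma}
For vector fields $\eta\in H^1$ and scalar functions $\varphi\in H_0^1$,
\begin{gather}
\|\varphi\nabla\eta\|\le C\|\varphi\|_{1,2}\big(\|\sD_0\eta\|+\|\eta\|^{1/2}\|\eta\|_{H^1}^{1/2}\big),\label{van}\\
\|\eta\|_{H^{1/2}}\le C(\|\sD_0\eta\|+\|\eta\|_\partial),\label{half}\\
\|\eta\|_\partial^2\le C\big(\|\eta\|\,\|\sD_0\eta\|+\|\eta\|_{H^{1/2}}^2\big).\label{trace}
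\end{gather}
\end{lemma}

\begin{proof}
On $H_0^1$ one has $\|\nabla\cdot\|=\|\sD_0\cdot\|$. Applying this to $\varphi\eta$ and using \eqref{prod} gives \eqref{van}.

For \eqref{half}, cf.\ \cite{Co}, write $\eta=\eta_0+\eta_1$ with $\eta_0\in H_0^1$ and $\eta_1$ harmonic. Then $\|\nabla\eta_0\|\le\|\sD_0\eta\|$, and the Poisson operator maps $L_2(\pO)$ to $H^{1/2}(\Omega)$.

For \eqref{trace}, integrate $\dv(|\eta|^2\nu)$ and use \eqref{normal}. A tangential field maps $H^1$ to $L_2$ and $L_2$ to $(H^1)^*$, and hence $H^{1/2}$ to $(H^{1/2})^*$.
\end{proof}

\section{Estimates for the linearized Ericksen operator}

\subsection{The critical angle}

\begin{proposition}\label{angle}
Let $e,\nu$ be unit vectors, $\mathsf H=\{x\cdot\nu<0\}$ and $\tau=\tau(e\cdot\nu)$.
\begin{itemize}
\item[a)] If $\alpha\in\cI(\tau)$, then $\int_{\mathsf H}\bA_0(e)\nabla\eta:\nabla\eta\ge c\int_{\mathsf H}|\nabla\eta|^2$ on $H^1(\mathsf H)$, with $c>0$.
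\item[b)] Otherwise there are $0\ne\xi\perp\nu$ and a smooth complex profile $\hat\eta\ne0$, orthogonal to $e$ and decaying exponentially with all derivatives, such that $\eta=\exp(i\xi\cdot x)\hat\eta(y)$ satisfies
\[
(\bA_0(e)\nabla\eta)\nu=0\ \text{ on }\partial\mathsf H,\qquad\int_0^\infty\bA_0(e)\nabla\eta:\nabla\bar\eta\,dy\le0.
\]
\end{itemize}
\end{proposition}

\begin{proof}
The component along $e$ contributes $|\nabla(\eta\cdot e)|^2$ and decouples. So let $e=(0,0,1)$ and $\eta_3=0$. Half the integrand is then
\begin{multline*}
k_1(\partial_1\eta_1+\partial_2\eta_2)^2+k_2(\partial_1\eta_2-\partial_2\eta_1)^2+k_3|\partial_3\eta|^2\\
+2\alpha(\partial_1\eta_2\partial_2\eta_1-\partial_1\eta_1\partial_2\eta_2).
\end{multline*}
Subtracting $c|\nabla\eta|^2$ lowers $k_1,k_2,k_3,\alpha$ by $c$, and the hypothesis of a) is open in these parameters. For a) it is therefore enough to prove non-negativity. If $\tau=\infty$, the last term integrates to zero and we are done.

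Let $0<\tau<\infty$. After a rotation, $\mathsf H=\{x_1-\rho x_3>0\}$ with $k_3\rho^2=\tau$, and we rescale $y$ to $x_1-\rho x_3$. Take the Fourier transform in $(x_2,x_3)$ at fixed $y$. By scaling and conjugation, the frequency may be taken to be $(1,\rho\beta)$ with $\beta\in\R$. For $\hat\eta=(a_1,ia_2)$ the form becomes
\[
\mathfrak q(a)=\int_0^\infty\big(k_1|a_1'-a_2|^2+k_2|a_2'-a_1|^2+\tau|a'-i\beta a|^2\big)dy-2\alpha\re a_1(0)\overline{a_2(0)}.
\]
The integral is equivalent to $\|a\|_{H^1}^2$, so its minimum for given $a(0)$ is a positive definite form on $\mathbb C^2$. Consequently $\mathfrak q$ is positive definite exactly for $\alpha$ between one negative and one positive value. These are the values for which a nonzero decaying solution of the Euler--Lagrange equations satisfies, at $y=0$,
\begin{align*}
k_1(a_1'-a_2)+\tau(a_1'-i\beta a_1)+\alpha a_2&=0,\\
k_2(a_2'-a_1)+\tau(a_2'-i\beta a_2)+\alpha a_1&=0.
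\end{align*}
The decaying solutions have the basis $(-r_1,1)\exp(-r_1y)$, $(1,-r_2)\exp(-r_2y)$, where $k_j(1-r_j^2)=\tau w_j^2$, $w_j=r_j+i\beta$ and $\re r_j>0$. With $B=1+\beta^2$ and $S_j=(1+\tau B/k_j)^{1/2}$ one finds
\[
w_j=\frac B{S_j-i\beta},\qquad 1-r_1r_2=\frac{w_1w_2}B(S_1S_2-1).
\]
The determinant of the boundary conditions is thus
\begin{multline*}
(\alpha-i\beta\tau w_1)(\alpha-i\beta\tau w_2)-(\tau w_1+\alpha r_1)(\tau w_2+\alpha r_2)\\
=\alpha^2(1-r_1r_2)-(2\alpha\tau+\tau^2B)w_1w_2
=\frac{w_1w_2}B\big[\alpha^2S_1S_2-(\alpha+\tau B)^2\big].
\end{multline*}
Hence $\mathfrak q$ is positive definite if and only if $\alpha\in\cI(\tau B)$. Since $\cI(\tau)\subset\cI(\tau B)$, this proves a). If $\alpha\notin\cI(\tau)$, the choice $\beta=0$ gives an exponentially decaying $a\ne0$ with $\mathfrak q(a)\le0$.

Let $\tau=0$. Non-negativity follows by dropping $k_3|\partial_3\eta|^2$ and letting $\tau\to0$ in $\mathfrak q$. Conversely, take the frequency $(1,0)$. The profile $a=(1,-1)\exp(-y)$ has $\mathfrak q(a)=2\alpha$. With $H=k_1^{-1}+k_2^{-1}$, the profile given by
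\[
a_1+a_2=\tfrac H2\exp(-y),\qquad a_1-a_2=(k_2^{-1}-k_1^{-1})\,y\exp(-y)
\]
has $\mathfrak q(a)=\frac H2(1-\alpha H/4)$. One of the two values is non-positive if $\alpha\notin\cI(0)$.

It remains to arrange the boundary condition in b). If $\mathfrak q\ge0$, our profile is a minimizer and satisfies it. Otherwise take a smooth compactly supported profile with $\mathfrak q<0$. The boundary condition prescribes $a'(0)$ in terms of $a(0)$, and it can be achieved by an arbitrarily small change in $H^1$.
\end{proof}

Freezing coefficients and flattening the boundary, we obtain G\aa rding's inequality
\begin{equation}\label{gar}
(\bA_\eps(d)\nabla\eta,\nabla\eta)+\lambda_0\|\eta\|^2\ge c\|\eta\|_{H^1}^2,\qquad\eta\in H^1,
\end{equation}
for $\eps=0$ and $(u,d)\in\cM_+$. In the interior one uses that the saddle-splay term integrates to zero. By \eqref{normal}, inequality \eqref{gar} also holds for $\alpha=0$, $\eps>0$ and every unit field, with constants depending on $\eps$.

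\subsection{A subelliptic estimate}
Let $\alpha=0$. Given a unit field $d$ and a function $\vartheta$ on $\pO$, put
\[
Q(\eta,\phi)=(\cG\eta,\cG\phi)-\int_\pO\vartheta\,\eta\cdot\phi,\qquad\|\eta\|_\cG=\|\cG\eta\|+\|\eta\|_\partial.
\]

\begin{proposition}\label{sub}
Let $(u_*,d_*)\in\cM^m$ be stable. There is $\delta>0$ with the following property. Suppose that
\[
\|d-d_*\|_{1,3}+\|\vartheta-\vartheta_{d_*}\|_\infty\le\delta,\qquad\|d\|_{2,5}+\|\vartheta\|_{W^3_\infty(\pO)}\le L.
\]
Then, with constants depending on $L$ but not on $\eps\in[0,1]$,
\begin{equation}\label{sub1}
\|\eta\|_\cG^2\le C\,Q(\eta,\eta)+C'\|\eta\|^2,\qquad\eta\in H^1.
\end{equation}
If $\eta\in H^2$ and $Q(\eta,\phi)=(f,\phi)+(g,\cG\phi)$ for all $\phi\in H^1$, then
\begin{equation}\label{sub2}
\|\eta\|_{H^1}\le C(\|f\|+\|g\|_{H^{1/2}}+\|\eta\|_\cG).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} For \eqref{sub1} we may take $\eps=0$. Call a term negligible if it is bounded by $C\|\eta\|(\|\eta\|+\|\cG\eta\|)$. It suffices to find $c>0$ such that, up to negligible terms,
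\begin{equation}\label{loc}
(1-c)\|\cG\eta\|^2\ge\int_\pO(\vartheta+c)|\eta|^2.
\end{equation}
A partition of unity $\sum\chi_i^2=1$ produces only negligible errors. So let $\eta$ be supported in a small ball about $x_0\in\pO$. We write $o(1)$ for quantities which are small with $\delta$ and the radius of the ball, independently of $L$.

Take a positive orthonormal frame $(e_1,e_2,d)$ depending smoothly on $(x,d)$. Let $\eta_j$ be the components of $\eta$ in this frame, $w=\eta_1-i\eta_2$ and $\bar\partial=\partial_{e_1}+i\partial_{e_2}$. Up to negligible terms,
\begin{equation}\label{frame}
\|\cG\eta\|^2=2k_1\|\re\bar\partial w\|^2+2k_2\|\im\bar\partial w\|^2+2k_3\|\partial_dw\|^2+\|\nabla\eta_3\|^2,
\end{equation}
where $\partial_d=d\cdot\nabla$. In particular $\|\eta_3\|_\partial^2$ is negligible. If $d_*\cdot\nu\ne0$ at $x_0$, integration of $\dv(|w|^2d)$ shows that $\|w\|_\partial^2$ is negligible too, and \eqref{loc} follows. Otherwise let $\kappa,b$ be the values for $d_*$ at $x_0$. If $b<0$, then \eqref{loc} is immediate from \eqref{theta}.

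There remains the case $\kappa<0\le b$. Choose $e_1=P_d\nu/|P_d\nu|$ and $\lambda=d\cdot\nu/|P_d\nu|=o(1)$, and set
\[
W=\partial_d-\lambda\bar\partial=W_1+iW_2,\qquad W_1=\partial_d-\lambda\partial_{e_1},\quad W_2=-\lambda\partial_{e_2}.
\]
The fields $W_1$ and $\partial_{e_2}$ span the tangent planes of the level sets of $y$. Hence $[W_1,W_2]=-\omega\partial_{e_2}$ modulo bounded multiples of $W_1$ and $W_2$, where $\omega=W_1\lambda$. The function $\omega$ is Lipschitz by \eqref{prod}, and $\omega=\kappa-b+o(1)$ on $\pO$. Integration by parts along $W_1,W_2$ creates no boundary terms. Up to $O(\|w\|(\|Ww\|+\|\overline Ww\|))$ it gives
\begin{align*}
\|Ww\|^2-\|\overline Ww\|^2&=4\int_\Omega(W_1\eta_1W_2\eta_2-W_2\eta_1W_1\eta_2)\\
&=2\int_\Omega\omega(\eta_1\partial_{e_2}\eta_2-\eta_2\partial_{e_2}\eta_1).
\end{align*}
Insert $\partial_{e_2}\eta_2=\re\bar\partial w-\partial_{e_1}\eta_1$ and $\partial_{e_2}\eta_1=\im\bar\partial w+\partial_{e_1}\eta_2$, and absorb the error containing $\overline Ww$. Up to negligible terms,
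\[
\|Ww\|^2\ge-\int_\Omega\omega\,\partial_{e_1}|w|^2=(b-\kappa+o(1))\|w\|_\partial^2.
\]
In the same sense, \eqref{frame} gives $\|\cG\eta\|^2\ge(2k_3-o(1))\|Ww\|^2$. Since $\vartheta=2k_3b+o(1)$ and $b-\kappa>b$, we obtain \eqref{loc}.

\emph{Step 2.} Away from $\pO$, estimate \eqref{sub2} follows from \eqref{van}. In a boundary chart $(x',y)$ let $P=\tilde\chi(1-\Delta_{x'})^{1/4}\chi$, with cut-off functions satisfying $\tilde\chi=1$ near the support of $\chi$. The coefficients of $\cG$ are bounded in $W^3_\infty$ with respect to $x'$, uniformly in $y$. Their commutators with $(1-\Delta_{x'})^{1/4}$ therefore map $H^{-1/2}_{x'}$ to $L_2$. Expressing $\partial_y\phi$ by \eqref{normal} and using \eqref{half}, we get
\[
\|[\cG,S]\phi\|+\|S\phi\|\le C(\|\cG\phi\|+\|\phi\|_{H^{1/2}})\le C\|\phi\|_\cG,\qquad S\in\{P,P^*\}.
\]
Also $[\vartheta,P]$ is bounded on $L_2(\pO)$. Testing with $\phi=P^*P\eta$ thus gives
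\[
Q(P\eta,P\eta)\le C(\|f\|+\|g\|_{H^{1/2}}+\|\eta\|_\cG)\|P\eta\|_\cG.
\]
By \eqref{sub1} and \eqref{half}, the right side of \eqref{sub2} bounds $\|P\eta\|_{H^{1/2}}$, and hence $\|\nabla_{x'}(\chi\eta)\|$. The normal derivative is recovered from \eqref{normal}.
\end{proof}

\section{Linearized problems and a priori estimates}

\subsection{Maximal regularity in the coercive case}
Let $\bP$ be the Helmholtz projection. A left subscript $0$ indicates vanishing initial values.

\begin{lemma}\label{MR}
Let $d\in H^2$ be a unit field satisfying \eqref{gar}, and put $A\eta=\lambda_0\eta-\dv(\bA_\eps(d)\nabla\eta)$. For $(f,h,g)\in L_2L_{2,\sigma}\times\bY\times{}_0\bW$ the problem
\begin{gather*}
\partial_tv-\bP\dv\Sigma_d[\nabla v,\partial_t\eta]=f,\quad\dv v=0,\quad N_d[\nabla v,\partial_t\eta]+A\eta=h\quad\text{in }\Omega,\\
v=0,\quad(\bA_\eps(d)\nabla\eta)\nu=g\quad\text{on }\pO
\end{gather*}
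has a unique solution $(v,\eta)\in{}_0\bE(T)$. The solution operator is bounded uniformly in $T\le1$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the symmetric form in \eqref{gar}. We use the classical $H^2$- and $H^3$-regularity for $\mathfrak a$, and the $H^2$-regularity for Stokes systems with a coercive form and no-slip conditions \cite{GM}. These extend to coefficients in $H^2$ by approximation, because terms with differentiated coefficients are of lower order by the embedding $H^1\subset L_6$.

The solution of $\mathfrak a(\eta_1,\phi)=(g\otimes\nu,\nabla\phi)$, $\phi\in H^1$, lies in ${}_0H^1H^1\cap L_2H^3$. Subtracting it, we may assume $g=0$ and $h\in L_2H^1$. Equip $\mathcal H=L_{2,\sigma}\times H^1$ with the inner product $(\cdot,\cdot)+\mathfrak a$. Let $\mathcal V=H^1_{0,\sigma}\times\operatorname{dom}A$, where $A$ is realized in $L_2$ by $\mathfrak a$. For $(v,\eta)\in\mathcal V$ define $w\in L_2$ by $N_d[\nabla v,w]=-A\eta$. By \eqref{diss}, the form
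\[
\big((v,\eta),(\tilde v,\tilde\eta)\big)\mapsto(\Sigma_d[\nabla v,w],\nabla\tilde v)-(w,A\tilde\eta)
\]
is bounded and coercive on $\mathcal V$. The associated operator $\mathcal A$ in $\mathcal H$ is the negative generator of an analytic semigroup, so it has maximal $L_2$-regularity \cite{dS}.

If $(v,\eta)\in\operatorname{dom}\mathcal A$, the second component of $\mathcal A(v,\eta)$ is $-w$, so $w\in H^1$. Stokes regularity then gives $v\in H^2$. Hence $A\eta\in H^1$ and $\eta\in H^3$. Our problem reads
\[
(\partial_t+\mathcal A)(v,\eta)=\big(f+\bP\dv\Sigma_d[0,h/\gamma],\ h/\gamma\big)\in L_2(0,T;\mathcal H),
\]
and the claim follows. The bound for $\partial_t\eta$ in $L_4L_2$ is read off from the original equation.
\end{proof}

Write $U=(1,u,\nabla d)$ and $Y=(\nabla u,\partial_td,\nabla^2d)$. On bounded subsets of $\bE(T)$, $U$ is bounded in $L_\infty L_6$, and $\|Y\|_{L_2L_3}\le CT^{1/8}\|Y\|_\bY$. Therefore
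\begin{equation}\label{lot}
\big\||U||Y|+|U|^3\big\|_{L_2L_2}+\big\||U|^2\big\|_{L_4L_2}\le CT^{1/8}.
\end{equation}

\begin{proposition}\label{LWP}
Let $z_*\in\cM$ satisfy \eqref{gar}. There are $r,T_0>0$ such that, for $T\le T_0$, $\|h\|_{\bY}<r$ and $z_0\in\cM$ within distance $r$ of $z_*$, problem \eqref{P} has a solution $z\in\bE(T)$. It depends Lipschitz continuously on $(z_0,h)$, and every solution with $|d|=1$ coincides with it. For each $j$, the norm $\|z\|_{\bE_j}$ is bounded in terms of $\|u_0\|_{1,j}+\|d_0\|_{2,j}+\|h\|_{\bY_j}$, uniformly in $T$.
\end{proposition}

\begin{proof}
Let $E$ denote bounded linear extensions of initial values, from $H^1_{0,\sigma}\times H^2$ to $\bE(1)$ and from $H^1$ to $\bW$. We use the Stokes semigroup for the velocity and, in the second case, the Dirichlet heat semigroup on the complemented subspace $H_0^1$. For solenoidal $u$ vanishing on $\pO$, put
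\[
\mathcal F(z)=\big(\bP(\partial_tu-\dv\Sigma-\ell),\ N-\dv F+\partial_d\Psi-h,\ q-Eq(0)\big).
\]
If $z(0)\in\cM$, then $Eq(0)$ vanishes on $\pO$. Let $\mathcal L$ be the linear operator of Lemma \ref{MR} at $d_*$, and let $\mathcal S$ be its solution operator. We seek $z=Ez_0+\tilde z$, where $\tilde z\in{}_0\bE$ is a fixed point of $\tilde z\mapsto\mathcal S(\mathcal L\tilde z-\mathcal F(Ez_0+\tilde z))$.

The map $\mathcal F$ is smooth, with bounds uniform in $T$. In the norms of Lemma \ref{MR}, its highest order terms are of the form $c(x,d)\nabla Y$ or $c(x,d)Y$, apart from $\partial_tu$. All other terms are of the types in \eqref{lot}. Hence, as an operator on ${}_0\bE$,
\[
\|\mathcal F'(z)-\mathcal L\|\le C\big(\|d-d_*\|_{L_\infty H^2}+\|Y\|_\bY+T^{1/8}\big).
\]
This is small if $\tilde z$ lies in a small ball and $r,T$ are small. Moreover $\mathcal F(Ez_0)\to0$ as $r,T\to0$. The contraction principle gives existence and Lipschitz dependence. Any other solution lies in the ball for a short time. Restarting at the last time of coincidence, where \eqref{gar} still holds, proves uniqueness.

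Let $\Phi_\theta$, $\theta\in\R^j$, be the composition of the flows of $j$ of the fields $Z_i$, with times $\theta_1,\dots,\theta_j$. Set
\[
d_\theta=d\circ\Phi_\theta,\qquad u_\theta=\det(\nabla\Phi_\theta)(\nabla\Phi_\theta)^{-1}u\circ\Phi_\theta.
\]
Then $u_\theta$ is solenoidal and vanishes on $\pO$. Compose the equations with $\Phi_\theta$ and multiply the first by $(\nabla\Phi_\theta)^\sT$, so that the pressure term remains a gradient. This replaces $\mathcal F$ by a smooth perturbation $\mathcal F_\theta$. For small $\theta$, $z_\theta$ is the corresponding fixed point. It is thus a smooth function of $(\theta,(z_0)_\theta,h\circ\Phi_\theta)$, with derivatives bounded uniformly in $T$. These arguments are $C^j$ in $\theta$. Applying $\partial_{\theta_1}\cdots\partial_{\theta_j}$ at $\theta=0$ proves the last assertion by induction on $j$.
\end{proof}

\subsection{The differentiated system for $\alpha=0$}
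Let $\alpha=0$ and $\eps\in[0,1]$. We use $\sD_\eps$ in place of $\sD_0$ in the definition of $\langle z\rangle$. Let $z$ solve \eqref{P} with $h=0$, $|d|=1$ and $\|z\|_{\bG(T)}\le M$. The symbol $\lesssim$ allows constants depending on $M$, but not on $\eps$ or $T$. With $Y'=(\nabla u,\partial_td)$, put
\[
K(t)=1+|\nabla d|_m+|Y'|_m+\|Y'\|_{1,m-2},\qquad\text{so that }\|K\|_{L_2(0,T)}\lesssim1.
\]
The director equation gives $|Y|_{m-2}\lesssim1$. From \eqref{prod}, \eqref{int} and \eqref{dq} we infer, for $|J|\le m-4$,
\begin{equation}\label{bounds}
\begin{gathered}
\|Z^JU\|_\infty+|\nabla d|_{m-1}+|G|_m+|F|_m+|X|_m+\|q\|_{1,m-2}\lesssim1,\\
\|Z^JY'\|_\infty+|Y'|_{m-1}+|(k,\Sigma,\ell)|_{m-1}+\|q\|_{1,m-1}\lesssim K^{1/2}.
\end{gathered}
\end{equation}
Here and below we use the following consequence of $m\ge8$. If at most $m+1$ tangential derivatives are distributed over a product, then all factors but one receive at most $m-4$ of them.

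A \emph{monomial} of order $\sum|J_i|$ is a product $c(x,d)Z^{J_1}d\cdots Z^{J_l}d$ with all $|J_i|\le m$. Monomials $g$ of order at most $m+1$ satisfy
\begin{equation}\label{g}
\|g\|\lesssim1,\qquad\|g\|_{H^1}+\|\partial_tg\|\lesssim K.
\end{equation}

\begin{lemma}\label{lin}
Let $|I|=m$ and $(v,\eta)=Z^Iz$, and form $Q$ with $d$ and $\vartheta_d$. Then
\begin{gather}
Q(\eta,\phi)+(N_d[\nabla v,\partial_t\eta],\phi)=(f,\phi)+(g,\cG\phi),\qquad\phi\in H^1,\label{lin1}\\
\partial_tv+\nabla Z^I\pi-\dv\Sigma_d[\nabla v,\partial_t\eta]=f_1.\label{lin2}
\end{gather}
Here $g$ is a fixed sum of monomials of order at most $m+1$, and
\[
\|f\|\lesssim K^{1/2},\qquad\|f_1\|_{H^{-1}}+|\pi|_{m-1}\lesssim K^{3/4}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the terms without $\nabla\phi$ in \eqref{diff}.} Since $u=0$ on $\pO$, \eqref{van} gives $\|u\cdot\nabla\eta\|\lesssim K^{1/2}$. Leibniz' rule, \eqref{k} and \eqref{bounds} then yield, up to $O(K^{1/2})$ in $L_2$,
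\begin{equation}\label{top}
Z^Ik=N_d[\nabla v,\partial_t\eta]-(X\cdot\nabla)\eta,\qquad Z^I\Sigma=\Sigma_d[\nabla v,\partial_t\eta].
\end{equation}

\emph{Step 2: admissible errors.} Let $\mathcal R$ be the class of sums of terms $pZ^J\nabla d$, where $|J|\le m-1$ and $p$ is a monomial of order at most $m-|J|$. We claim that, for $R\in\mathcal R$, the term $(R,\cG\phi)$ has the form of the right side of \eqref{lin1}.

By \eqref{split}, $R=g+r$. Here $g$ is as required, and $r\in H_0^1$ is a sum of terms $pZ^Jq$ with the same restrictions on $p$ and $J$. If $|J|\ge4$, then $p$ is bounded in $W^1_\infty$, and $\|pZ^Jq\|_{H^1}\lesssim K^{1/2}$ by \eqref{bounds}. If $|J|\le3$, then $\|p\nabla Z^Jq\|\lesssim K^{1/2}$ by \eqref{prod} and \eqref{g}. In this case $\nabla p\,Z^Jq$ is bounded in $L_2$, except for terms $c(x,d)\,q\,\nabla Z^{I'}d$ with $|I'|=m$. These are $O(K^{1/2})$ by \eqref{van}. Thus $\|r\|_{H^1}\lesssim K^{1/2}$, and $(r,\cG\phi)=-(\partial_j(G_j^\sT r),\phi)$ proves the claim.

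\emph{Step 3: the flux.} The $j$-th column of the first entry in \eqref{diff} is
\[
G_j^\sT Z^IG+(\partial_dG_j[\eta])^\sT G+R_j.
\]
Here $\partial_dG_j[\eta]$ is the derivative of $G_j(x,\cdot)$ in the direction $\eta$. The remainder $R_j$ is a sum of terms $pZ^JG$ of total order at most $m$, in which no single factor has order $m$. Hence $R_j\in\mathcal R$ and $|R_j|_1\lesssim1$. Insert \eqref{normal} into $(R_j,\partial_j\phi)$ and integrate the tangential derivatives by parts. By Step 2 the result is admissible. The same holds for the contribution of $Z^IG-\cG\eta\in\mathcal R$.

The derivative of $P_d$ in the direction $\eta$ is $-\eta\otimes d-d\otimes\eta$. Therefore
\begin{multline*}
G\cdot\partial_dG_j[\eta]\partial_j\phi=\sB\sD d\cdot\partial_d\sB[\eta]\,\sigma_jP_d\partial_j\phi\\
-(\sB^2\sD d\cdot\sigma_j\eta)(d\cdot\partial_j\phi)-\eta\cdot(X\cdot\nabla)\phi.
\end{multline*}
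The first two terms equal $R\cdot\cG\phi$ with $R\in\mathcal R$. The last one combines with \eqref{top} to
\[
-\int_\Omega X\cdot\nabla(\eta\cdot\phi)=-\int_\pO\vartheta_d\,\eta\cdot\phi+(\eta\dv X,\phi),
\]
and $\|\eta\dv X\|\lesssim K^{1/2}$ by \eqref{prod}. This proves \eqref{lin1}.

\emph{Step 4: the pressure.} Modulo tangential fields $\nabla=\nu\partial_\nu$, so
\[
\dv\Sigma=\nabla(\nu\cdot\Sigma\nu)-\curl(\nu\times\Sigma\nu)+c(x)\Sigma+c_i(x)Z_i\Sigma.
\]
We have $\nabla\pi=(I-\bP)(\dv\Sigma+\ell)$. The projection $\bP$ is bounded in each norm $|\cdot|_j$, as one sees by pulling back the weak Neumann problem with $\Phi_\theta$. Since $I-\bP$ annihilates $\curl H_0^1$, we may replace $\nu\times\Sigma\nu$ by an $H^{m-1}$-extension of its trace. By \eqref{prod}, this extension has norm at most $C\|\Sigma\|_{1,m-2}^{1/2}|\Sigma|_{m-1}^{1/2}\lesssim K^{3/4}$. Hence $|\nabla(\pi-\nu\cdot\Sigma\nu)|_{m-2}\lesssim K^{3/4}$. For a suitable additive constant, $|\pi|_{m-1}\lesssim K^{3/4}$ follows.

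Now apply $Z^I$ to the momentum equation. The commutators and $Z^I\ell$ are bounded in $H^{-1}$ by $C|(\pi,\Sigma,\ell)|_{m-1}$. Together with \eqref{top} this gives \eqref{lin2}.
\end{proof}

\begin{lemma}\label{energy}
Let $z_0$ be smooth, let $\Xi=\cG\eta-g$, and put
\[
\cE_I(z)=\tfrac12\Big(\|v\|^2+\|\Xi\|^2-\int_\pO\vartheta_d|\eta|^2\Big).
\]
Then, with $c$ from \eqref{diss} and for almost every $t$,
\[
\cE_I(z(t))+c\int_0^t(\|\nabla v\|^2+\|\partial_t\eta\|^2)\le\cE_I(z_0)+C_Mt^{1/8}.
\]
No sign condition is needed here.
\end{lemma}

\begin{proof}
We first compute formally. Test \eqref{lin1} with $\partial_t\eta$ and \eqref{lin2} with $v$, and use \eqref{diss}. This bounds $\frac d{dt}\cE_I+c(\|\nabla v\|^2+\|\partial_t\eta\|^2)$ by
\begin{multline}\label{err}
(f,\partial_t\eta)+\big(\Xi,(\partial_tG_j)\partial_j\eta-\partial_tg\big)-\tfrac12\int_\pO\partial_t\vartheta_d|\eta|^2\\
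+\langle f_1,v\rangle+(Z^I\pi,\dv v).
\end{multline}
By \eqref{split} and \eqref{bounds}, $\|\Xi\|\lesssim1$ and $\|\partial_tG_j\|_\infty+\|\partial_t\vartheta_d\|_\infty\lesssim K^{1/2}$. Since $\dv v=[\dv,Z^I]u$, we have $|\dv v|_1\lesssim K$. In the last term we move one tangential derivative onto $\dv v$. Thus \eqref{err} is $O(K^{7/4})$, and $\int_0^tK^{7/4}\lesssim t^{1/8}$.

To justify this, let $t'=\max\{t-\rho,0\}$. Test \eqref{lin1} at time $t$ with $\eta(t)-\eta(t')$. Integrate \eqref{lin2} over $(t',t)$ and test with $v(t)$. The integrated equation and Ne\v cas' lemma show that $Z^I\int_{t'}^t\pi\in L_2$, so the treatment of the pressure is legitimate. Apply $2(a,a-a')\ge\|a\|^2-\|a'\|^2$ to $v$ and $\Xi$. Then divide by $\rho$, integrate in $t$ and let $\rho\to0$. The difference quotients and averages converge in $L_2$ in time. The only additional term is
\[
\rho^{-1}\int\|\eta(t)-\eta(t')\|_\partial^2\,dt\le C\|\partial_t\eta\|_{L_2L_2}\|\eta(t)-\eta(t')\|_{L_2H^1},
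\]
and it tends to zero.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Part a) is Proposition \ref{LWP} with $\eps=0$ and $h=0$.

For b), let $\cK_M$, $M\in\mathbb N$, be the set of data which have a solution with $\|z\|_{\bE(1/M)}\le M$. It is closed in $\cM$ by weak compactness and the Aubin--Lions lemma. As smooth data are dense, it suffices to show that no smooth $z_*\notin\cM_+$ is an interior point of $\cK_M$. Suppose the contrary. Choose $x_0\in\pO$ at which the angle condition fails, take $\xi,\hat\eta$ from Proposition \ref{angle} b), and let $Z$ be a tangential field with $Z(x_0)=\xi$.

\emph{Step 1: an energy inequality.} Let $z$ be a solution as above and $(v,\eta)=Zz$. By \eqref{diff},
\[
(\bA_0(d)\nabla\eta+g,\nabla\phi)+(N_d[\nabla v,\partial_t\eta],\phi)=(f,\phi).
\]
Here $g$ is a quadratic polynomial in $\nabla d$ with coefficients $c(x,d)$. The terms $f$, $\ell$ and $Z\Sigma-\Sigma_d[\nabla v,\partial_t\eta]$ are $O(|U||Y|+|U|^3)$. Test with $\partial_t\eta$, and test the $Z$-derivative of the momentum equation with $v$. For
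\[
\cE(z)=\tfrac12\|v\|^2+\tfrac12(\bA_0(d)\nabla\eta,\nabla\eta)+(g,\nabla\eta)
\]
we obtain from \eqref{diss} and \eqref{lot}
\begin{equation}\label{e1}
\cE(z(t))+c\int_0^t\|\partial_tZd\|^2\le\cE(z_0)+C_Mt^{1/8}.
\end{equation}
Indeed, the pressure and the commutators in the momentum equation contribute at most $C(\|\nabla\pi\|+\|\nabla\Sigma\|)\|\nabla u\|$. All other errors, including those with $\partial_t\bA_0$ and $\partial_tg$, are at most $C_M\|Y\|_{H^1}\||U||Y|+|U|^3\|$. The test with $\partial_t\eta$ is justified by difference quotients in time. Their quadratic remainder is at most $C\|\partial_t\eta\|_{L_2L_2}\|\eta(\cdot+\rho)-\eta\|_{L_2H^2}$, which tends to zero.

\emph{Step 2: the data.} Use boundary coordinates $(x',y)$ which are centred and isometric at $x_0$. With a cut-off function $\chi$ and a small fixed $\delta>0$, put
\[
\phi_n=\delta n^{-1}\chi(\sqrt n\,x',\sqrt n\,y)\re\big(\exp(in\xi\cdot x')\hat\eta(ny)\big).
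\]
Then $\|\phi_n\|_{H^2}\le C\delta$ and $\phi_n\rightharpoonup0$ in $H^2$. The supports shrink to $x_0$ and $\phi_n\perp d_*(x_0)$. So the normalization $\tilde d_n$ of $d_*+\phi_n$ equals $d_*+\phi_n+o(1)$ in $H^2$. Since the profile satisfies the frozen boundary condition, $q(\tilde d_n)\to0$ in $H^{1/2}(\pO)$. Lemma \ref{corr} gives data $z_n^0=(u_*,d_n^0)\in\cK_M$ with $d_n^0=d_*+\phi_n+o(1)$ in $H^2$. The terms $g$ converge strongly in $L_2$. Rescaling and Proposition \ref{angle} b) therefore yield
\begin{equation}\label{data1}
\limsup_n\cE(z_n^0)\le\cE(z_*),\qquad\liminf_n\|Z(d_n^0-d_*)\|_{H^1}>0.
\end{equation}

\emph{Step 3: the contradiction.} Along a subsequence, the solutions $z_n$ converge weakly in $\bE$ to some $z$ with $z(0)=z_*$. They converge strongly in $L_2(0,1/M;H^1\times H^2)$, and in $H^1\times H^2$ for almost every $t$. For such $t$, \eqref{e1} gives
\[
c\limsup_n\int_0^t\|\partial_tZd_n\|^2\le\cE(z_*)-\cE(z(t))+C_Mt^{1/8}=:\omega(t).
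\]
By continuity of $z$, $\omega(t)\to0$ as $t\to0$. For $\zeta_n=Z(d_n-d)$, with norms taken over $(0,t)$,
\[
\|\zeta_n(0)\|_{H^1}^2\le C\|\partial_t\zeta_n\|_{L_2L_2}\|\zeta_n\|_{L_2H^2}+Ct^{-1}\|\zeta_n\|_{L_2H^1}^2.
\]
Hence $\limsup_n\|\zeta_n(0)\|_{H^1}^2\le C_M\omega(t)^{1/2}$. For small $t$ this contradicts \eqref{data1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} a)]
\emph{Step 1: uniform bounds.} Let $z_0$ be smooth and close to $z_*$ in $\cM^m$. Take $\eps\in(0,1]$ so small that $\sqrt\eps|d_0|_{m+1}\le1$. By Proposition \ref{LWP}, problem \eqref{P} has a maximal solution $z=z_\eps$ on some interval $[0,T_\eps)$. It belongs to every $\bE_j(T)$ with $T<T_\eps$, since a compact trajectory is covered by finitely many applications of the proposition. In particular $\cN$ is continuous.

Let $C_0$ denote constants depending only on $z_*$. We claim that, for each $M$, there is $T_M>0$ independent of $\eps$ and $z_0$ such that
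\begin{equation}\label{boot}
T<\min\{T_\eps,T_M\},\quad\cN(T)\le M\qquad\Longrightarrow\qquad\cN(T)\le C_0.
\end{equation}

Observe that $z$ also solves the fixed coercive problem (P$_1$), with
\[
h=(1-\eps)P_d\,Z_i^*Z_id.
\]
If $\cN(T)\le M$, then $\|d\|_{1,m-1}\le C_M$ by \eqref{normal}. Hence $\|h\|_{\bY_{m-3}}\le C_MT^{1/4}$ and $\|h\|_{\bY_{m-2}}\le C_M$. For small $T_M$, Proposition \ref{LWP} applied to (P$_1$) gives
\[
\|z\|_{\bE_{m-3}}\le C_0,\qquad\|z\|_{\bE_{m-2}}\le C_M.
\]
The second bound makes Lemmas \ref{lin} and \ref{energy} available. The first gives $\|d\|_{2,5}\le C_0$ and $\|d(t)-d_0\|_{1,3}\le C_0t^{1/2}$. By \eqref{split}, the hypotheses of Proposition \ref{sub} then hold on $[0,T]$ for $\vartheta=\vartheta_d$, with $L=C_0$ and even with $\delta/2$.

Let $|I|=m$. Integrating in time and using \eqref{g}, we get $\|\eta\|+\|g\|\le C_0+C_MT^{1/2}$. Also $\cE_I(z_0)\le C_0$. Lemma \ref{energy} and \eqref{sub1} now give
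\[
\sup_{t\le T}(\|v\|^2+\|\eta\|_\cG^2)+\int_0^T(\|\nabla v\|^2+\|\partial_t\eta\|^2)\le C_0+C_MT^{1/8}.
\]
Since $\|g\|_{H^{1/2}}\lesssim K^{1/2}$, applying \eqref{sub2} to \eqref{lin1} yields
\[
\|\eta\|_{H^1}\le C_0(\|\nabla v\|+\|\partial_t\eta\|)+C_MK^{1/2}.
\]
Sum over $I$, and use \eqref{normal} and \eqref{int} for the commutators and the lower derivatives. We arrive at $\cN(T)^2\le C_0+C_MT^{1/8}$, which proves \eqref{boot}.

\emph{Step 2: existence.} Fix $M$ larger than $C_0$ and than the bound for $\cN(0)$. By continuity, $\cN(T)\le M$ for all $T<\min\{T_\eps,T_M\}$. If $T_\eps\le T_M$, then $z_\eps\in\bE(T_\eps)$ has a final value in $\cM$ and can be continued, which is impossible. So the $z_\eps$ are bounded in $\bG(T_M)$. By weak compactness and the Aubin--Lions lemma, a subsequence converges to a solution of (P$_0$) with the same bound. A second passage to the limit removes the smoothness of $z_0$.

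\emph{Step 3: uniqueness.} Let $z$ be this solution and $\tilde z\in\bG$ another one with the same datum. Let $K$ be the sum of their functions $K$. Put $(v,\eta)=\tilde z-z$, form $\cG$ with $d$, and set
\[
a=\|v\|+\|\eta\|_\cG,\qquad A=\|v\|_{H^1}+\|\partial_t\eta\|+\|\eta\|_{H^1}.
\]
We have $\tilde G-G=\cG\eta+c\,\eta\nabla\tilde d$, where now $c=c(x,d,\tilde d)$. Hence $\|\tilde G-G\|+\|\tilde X-X\|\lesssim a$. Furthermore,
\begin{align*}
\tilde G_j^\sT\tilde G-G_j^\sT G&=G_j^\sT(\tilde G-G)+(\tilde G_j-G_j)^\sT\tilde G,\\
\tilde\sB\sigma_jP_{\tilde d}-\sB\sigma_jP_d&=(\tilde\sB-\sB)\sigma_jP_d-\tilde\sB\sigma_j(\eta\otimes d+\tilde d\otimes\eta),\\
(\tilde X\cdot\nabla)\tilde d-(X\cdot\nabla)d&=(\tilde X\cdot\nabla)\eta+((\tilde X-X)\cdot\nabla)d.
\end{align*}
As in Step 3 of Lemma \ref{lin}, the terms containing $\tilde X\cdot\nabla$ produce the boundary integral with $\vartheta=\vartheta_{\tilde d}$. The remaining error in the flux is $(c\,\eta\nabla\tilde d,\cG\phi)$, and we split it by \eqref{split}. We obtain \eqref{lin1} with $g=c_i\,\eta\,Z_i\tilde d$, so that
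\[
\|g\|\lesssim\|\eta\|,\qquad\|g\|_{H^{1/2}}\lesssim a,\qquad\|\partial_tg\|\lesssim K^{1/2}A.
\]
Apart from terms of size $a$, both $f$ and $\tilde\Sigma-\Sigma-\Sigma_d[\nabla v,\partial_t\eta]$ consist of bounded multiples of $\eta\tilde Y$, $\tilde q\nabla\eta$ and $u\cdot\nabla\eta$. By \eqref{prod} and \eqref{van}, they are $O((aA)^{1/2})$ in $L_2$. Also $\|\tilde\ell-\ell\|\lesssim K^{1/2}A$.

For a short time Proposition \ref{sub} applies, and \eqref{sub2} gives $A\lesssim\|\nabla v\|+\|\partial_t\eta\|+a$. Here $\partial_t\eta\in L_2H^1$ and $\dv v=0$, so we may test directly as in \eqref{err}. Using \eqref{sub1} and $\|\eta(t)\|^2\lesssim\int_0^taA$, we find
\[
a(t)^2+\int_0^tA^2\lesssim\int_0^t\big(a^{1/2}A^{3/2}+K^{1/2}aA\big).
\]
Young's inequality and Gronwall's lemma give $a=0$. The argument can be restarted at any time of coincidence, so $\tilde z=z$.

\emph{Step 4: continuity.} If data converge in $\cM^m$, the solutions converge weakly, by boundedness and uniqueness. The functions $h$ are bounded in $H^1H^1\cap L_2H^3$, so they converge in $\bY$. Proposition \ref{LWP} for (P$_1$) gives convergence in $\bE$.
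\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} b) and c)]
Let $\cK_M$ now be the closed set of data in $\cM^m$ which have a solution with $\|z\|_{\bG(1/M)}\le M$. Suppose that a smooth unstable $z_*$ is an interior point of $\cK_M$. Let $\kappa,b>0$ at $x_0\in\Gamma$, and put $\omega=\kappa-b$.

\emph{Step 1: negative directions.} Form $Q$, $e_1$, $e_2$, $\lambda$ and $W_1$ with $d_*$, as in Proposition \ref{sub}. Starting at $x_0$, follow $W_1$ for time $x_3$, then $e_2$ for time $x_2$, and then $e_1$ for time $x_1$. These coordinates are isometric at $x_0$, and locally $\Omega=\{x_1<0\}$. Moreover,
\begin{equation}\label{coord}
\bar\partial=\partial_1+i\partial_2+O(|x_1|)\nabla,\qquad\partial_{d_*}=\partial_3+\omega x_3\partial_1+O(|x_1|+|x_2|+x_3^2)\nabla.
\end{equation}
We may assume that one generator $Z$ equals $\partial_2$ near $x_0$, and we take $Z^I=Z^m$.

Let $f(\zeta)=\int\exp(\xi\zeta)\hat f(\xi)\,d\xi$ with $0\ne\hat f\in C_c^\infty(0,\infty)$. This function is holomorphic and rapidly decreasing on $\re\zeta\le0$. Let $\varphi\in C_c^\infty(\R)$ be real with $\int\varphi^2=1$. With a fixed cut-off function $\chi$ and a small fixed $\delta>0$, set
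\[
w_n=\delta n^{3/4-m}\chi\,f(n(x_1+ix_2))\,\varphi(\sqrt n\,x_3),\qquad\phi_n=\re w_n\,e_1-\im w_n\,e_2.
\]
Then $\|\phi_n\|_{H^j}\le C\delta n^{j-m-1/2}$ and $\|\phi_n\|_{H^j(\pO)}\le C\delta n^{j-m}$. By \eqref{coord}, applying $\sD_0$ costs only a factor $\sqrt n$ in these bounds. In particular $|\sD_0\phi_n|_m\le C\delta$.

Write $f_m=f^{(m)}$, with norms taken on the half-plane and its boundary. We have $2\re(f_m,f_m')=\|f_m\|_\partial^2$ and $\int t\varphi\varphi'=-\frac12$. By \eqref{theta}, \eqref{frame} and \eqref{coord}, $Q(Z^m\phi_n,Z^m\phi_n)$ tends to
\[
2k_3\delta^2\Big(\|f_m\|^2\|\varphi'\|^2+\omega^2\|f_m'\|^2\|t\varphi\|^2-\big(\tfrac\omega2+b\big)\|f_m\|_\partial^2\Big).
\]
The infimum over $\varphi$ of the first two terms is the ground state energy $|\omega|\|f_m\|\|f_m'\|$ of a harmonic oscillator. By Plancherel's theorem, $\|f_m\|\|f_m'\|/\|f_m\|_\partial^2\to\frac12$ as the support of $\hat f$ shrinks to $\{1\}$. Since
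\[
\tfrac12(|\omega|-\omega)-b=-\min\{\kappa,b\}<0,
\]
we can fix $f$ and $\varphi$ such that the limit equals $-2\theta$ with $\theta>0$.

\emph{Step 2: the data.} The normalization $\tilde d_n$ of $d_*+\phi_n$ is $d_*+\phi_n+o(1)$ in $H^{m+1}$. On $\pO$ we have $q(d_*)=0$ and $q(d)=c(x,d)\sD_0d$. Therefore $\varrho_n=A_\nu(\tilde d_n)^{-1}q(\tilde d_n)$ is $O(n^{j-m+1/2})$ in $H^j(\pO)$. Extend $\varrho_n$ constantly along normals, and put $\chi_n=y\,\chi_0(n^{5/2}y)\varrho_n$, where $\chi_0$ is a cut-off function equal to one near $0$. Then
\[
\|\chi_n\|_{1,m}=O(n^{-3/4}),\qquad\|\chi_n\|_{2,m-2}=O(n^{-1/4}).
\]
Also $\|\tilde d_n\|_{1,m}=O(n^{1/2})$, while $\tilde d_n$ is bounded in $H^m$. So Lemma \ref{corr} yields smooth data $z_n^0=(u_*,d_n^0)$ with $d_n^0=d_*+\phi_n+o(1)$ in both $\|\cdot\|_{1,m}$ and $\|\cdot\|_{2,m-2}$. For small $\delta$ and large $n$ they belong to $\cK_M$.

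We have $d_n^0\to d_*$ in $\|\cdot\|_{2,m-2}$ and $\sqrt n\,\|d_n^0-d_*\|_\infty\to0$. Hence the terms $g$ converge in $L_2$, and the coefficients in $\cE_I(z_n^0)$ may be frozen at $d_*$. Finally, $\cG Z^m\phi_n$ and $Z^m\phi_n|_\pO$ tend weakly to zero. Consequently
\[
\cE_I(z_n^0)\to\cE_I(z_*)-\theta.
\]

\emph{Step 3: the contradiction.} A subsequence of the solutions $z_n$ converges weakly to some $z\in\bG$ with $z(0)=z_*$. The derivatives $Z^Jd_n$ with $|J|\le m-4$ converge uniformly. Thus $v_n\rightharpoonup v$ and $\Xi_n\rightharpoonup\Xi$ in $L_2L_2$. The $\eta_n$ are bounded in $H^1((0,1/M)\times\Omega)$, so their lateral traces converge strongly in $L_2$. Lemma \ref{energy} and lower semicontinuity give
\begin{equation}\label{drop}
\frac1T\int_0^T\cE_I(z(t))\,dt\le\cE_I(z_*)-\theta+C_MT^{1/8},\qquad0<T\le1/M.
\end{equation}

Let $t\to0$ outside a null set. Then $v(t)$ and $\Xi(t)$ are bounded in $L_2$ and converge weakly to their initial values. Moreover $\eta\in H^1L_2\cap L_2H^1$ is continuous with values in $H^{1/2}$, and $\sD_0\eta$ is bounded in $L_2$. By \eqref{trace}, $\eta(t)\to\eta(0)$ in $L_2(\pO)$. Hence $\liminf\cE_I(z(t))\ge\cE_I(z_*)$, which contradicts \eqref{drop}.

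This proves the first assertion of b). As smooth data are dense, each $\cK_M$ is nowhere dense in the interior of the unstable set. This proves the second.

\emph{Step 4: convex domains.} Under the hypothesis of c), $\kappa>0$ always, so stability means $b<0$ on $\Gamma$. Suppose that the closed set of non-stable data in $\cK_M$ has an interior point. Then it has a smooth one, with $b\ge0$ at some $x_0\in\Gamma$. Add $-\delta\,((x-x_0)\cdot d(x_0))\,\nu(x_0)$ to $d$, normalize, and apply Lemma \ref{corr}. This perturbation is small in $C^\infty$, keeps $x_0$ in $\Gamma$, and raises $b(x_0)$ by $\delta$. It produces a smooth unstable interior point of $\cK_M$, which is impossible. Together with a), this proves c).
\end{proof}

\end{document}
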